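\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\Am}{{\sf A}}
\newcommand{\Bm}{{\sf B}}
\newcommand{\Tm}{{\sf T}}
\newcommand{\Pm}{{\sf P}}
\newcommand{\Fm}{{\sf F}}
\newcommand{\Gm}{{\sf G}}
\newcommand{\Wm}{{\sf W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{No time to lose: quantized and Johnson--Lindenstrauss\\ embeddings in input-sparsity time via non-linear isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random embeddings of a set $\cl K\subset\bb R^n$ in dimension $m$, quantized or not, usually begin with a matrix. Encoding a vector $\bs x$ then costs either a fast transform, which is log-linear in $n$, or about $m$ operations for each of the $\|\bs x\|_0$ non-zero entries. We show that, at any fixed distortion, both costs disappear when the matrix is preceded by a suitable \emph{non-linear} near-isometry.

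First, we obliviously embed an arbitrary subset $\cl K$ of the unit ball in a Hamming cube, with additive distortion, in time $O(\|\bs x\|_0+m)$ and with $m=O(1+w(\cl K)^2)$ bits, where $w$ is the Gaussian mean width. This is the time needed to read the input and write the output. Second, we prove that this number of bits is optimal among all oblivious encoders, for every symmetric subset of the sphere. Third, we construct a near-isometry of all of $\bb R^n$ that packs each $s$-sparse vector in the first $s\,{\rm polylog}(n)$ coordinates, in time $s\,{\rm polylog}(n)$. It yields an oblivious non-linear Johnson--Lindenstrauss map with purely multiplicative distortion, optimal dimension, and encoding time $(\|\bs x\|_0+m)\,{\rm polylog}(n)$, whatever the number of points.
\end{abstract}

\section{Introduction}

The Johnson--Lindenstrauss (JL) lemma \cite{JL} and Gordon's theorem \cite{Gor} say that a random linear map preserves the geometry of a set $\cl K\subset\bb R^n$ once its number of rows $m$ exceeds the complexity of $\cl K$. Quantizing the output turns such a map into a code whose Hamming or $\ell_1$-distances track the Euclidean ones \cite{Cha,PV}. These maps are \emph{oblivious}: they are drawn without looking at $\cl K$.

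Jacques and Cambareri \cite{JC} asked for quantized maps that have small distortion, apply to large continuous sets, and are fast. They proved that a dithered scalar quantizer inherits the restricted isometry property (RIP) of the matrix in front of it, which gives encoding time $O(n\log n)$. The number of measurements has since become much better understood. Dirksen, Mendelson and Stollenwerk obtained sharp estimates for Gaussian matrices \cite{DMS1}, and matched them up to logarithms with a fast matrix \cite{DMS2}. The encoding time, however, has remained that of a fast transform, in these works and in others \cite{HS,FIKKP,KN26}. The same holds for fast JL maps \cite{AC,KW,JPSSS}, where $O(n\log n)$ can be lowered to $O(n\log m)$ in part of the range \cite{AL}.

Sparse matrices are the other route to speed. At distortion $\epsilon$ they encode $\bs x$ in time $O(m+\epsilon m\|\bs x\|_0)$ \cite{KN}. Special sets allow sparser matrices \cite{BDN}, but general sets do not: for sparsity up to $n/{\rm polylog}(n)$, a RIP matrix with the optimal number of rows has column sparsity $\Omega(m)$ \cite{NN}. The natural target is the best of both routes, that is, a time close to $\|\bs x\|_0+m$ (see \cite{KN,Nel} for the linear setting). To our knowledge, no oblivious embedding of general sets was known to come within polylogarithmic factors of it, even at constant distortion.

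This work reaches the target at every fixed distortion. For quantized embeddings, whose distortion is additive, we reach it up to a constant, with a number of bits that we prove optimal set by set. For JL embeddings, whose distortion is multiplicative, we reach it up to a polylogarithmic factor, in the optimal dimension.

The starting point is that a quantized embedding is non-linear anyway, so its first step need not be linear. A sparse matrix fails because it must decide in advance where each entry $x_i$ goes. We instead send $x_i$ along a unit vector $\bs a_i$ that depends on the signal: large entries are split in many copies, and crowded entries move away from each other. The identity
\begin{equation}
\label{eq:id}
\|x\bs a-x'\bs a'\|^2=(x-x')^2+xx'\,\|\bs a-\bs a'\|^2,\qquad x,x'\in\bb R,\quad \|\bs a\|=\|\bs a'\|=1,
\end{equation}
shows that distances survive provided that $\bs a_i$ turns slowly.

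Sec.~\ref{sec:main} states our four results. Sec.~\ref{sec:disc} specializes them, relates the constructions to earlier ideas, and lists what remains open. The proofs occupy Secs.~\ref{sec:p1}--\ref{sec:p4}, with one auxiliary lemma deferred to App.~\ref{app}.

\paragraph*{Conventions:} Vectors and matrices are bold, and non-linear maps are sans-serif. We write $\|\cdot\|$ for the Euclidean and operator norms, $\bb B^n$ and $\bb S^{n-1}$ for the unit ball and sphere, $\bs x_I$ for the restriction of $\bs x$ to $I\subset[n]$, and $\cl D_{\rm H}$ for the normalized Hamming distance. With $\bs g$ a standard Gaussian vector,
$$
w(\cl K):=\bb E\sup_{\bs x\in\cl K}|\scp{\bs g}{\bs x}|,\qquad w_\epsilon(\cl K):=w\big((\cl K-\cl K)\cap\epsilon\bb B^n\big).
$$
The entropy $\cl H(\cl K,\epsilon)$ is the logarithm of the smallest size of an $\epsilon$-net contained in $\cl K$. The letters $C,c>0$ denote absolute constants that may change between occurrences, and $A\lesssim B$ means $A\le CB$. In a hypothesis, $m\gtrsim B$ requires a large enough constant. Standard tools (the inequalities of Hoeffding, McDiarmid, Sudakov and Sudakov--Fernique, Gaussian concentration, symmetrization and contraction) can be found in \cite{LT,BLM}.

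An input is given as the list of its non-zero entries. Real arithmetic, comparisons, flooring, elementary functions and table look-ups have unit cost. The tables that describe a map are drawn once, before any input is seen. Their size is polynomial in $n$ and $m$ for fixed $\epsilon$. Throughout, $n\ge8$ and $0<\epsilon\le1/2$.

\section{Main Results}
\label{sec:main}

All our embeddings start with a map of the following kind.

\begin{definition}[Near-isometry]
A map $\Tm$ between subsets of Euclidean spaces is an \emph{$\epsilon$-isometry} if, for all $\bs x,\bs x'$ in its domain,
$$
(1-\epsilon)\|\bs x-\bs x'\|^2\le\|\Tm(\bs x)-\Tm(\bs x')\|^2\le(1+\epsilon)\|\bs x-\bs x'\|^2 .
$$
\end{definition}

As in \cite{JC}, let $\cl Q(u):=\delta(\lfloor u/\delta\rfloor+\frac12)$ be the uniform quantizer of resolution $\delta>0$, applied entrywise, and let the dither $\bs\xi$ be uniform on $[0,\delta]^m$. For $\bs x\in\bb B^n$ we consider
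\begin{equation}
\label{eq:A}
\Am(\bs x):=\cl Q\big(\bs S\,\Tm(\bs x)+\bs\xi\big),\qquad
\Bm(\bs x):=\lfloor\Am(\bs x)/\delta\rfloor \bmod 2\ \in\{0,1\}^m .
\end{equation}
Here $\Tm$ is an explicit $\epsilon$-isometry acting on each coordinate separately (Lemma~\ref{lem:split}). The matrix $\bs S$ has $m$ rows and a \emph{single} non-zero entry per column. In column $\alpha$, this entry lies in a uniformly random row $h(\alpha)$ and equals $\sqrt{\pi m/2}\,g_\alpha$, with $g_\alpha$ standard normal. All these variables and $\bs\xi$ are independent.

\begin{proposition}[Quantized embeddings in linear time]
\label{prop:1}
Let $\lambda:=\max(1,\delta)$. For every $\bs x\in\bb B^n$ and every draw, $\Am(\bs x)$ and $\Bm(\bs x)$ are computed in $O(\|\bs x\|_0+e^{C/\sqrt\epsilon}\,m)$ operations. If $\cl K\subset\bb B^n$ and
\begin{equation}
\label{eq:m}
m\gtrsim\lambda^2\big(\epsilon^{-2}\,\cl H(\cl K,\epsilon)+\epsilon^{-4}\,w_\epsilon(\cl K)^2\big),
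\end{equation}
then, with probability at least $1-C\exp(-c\epsilon^2m/\lambda^2)$, all $\bs x,\bs x'\in\cl K$ satisfy
\begin{equation}
\label{eq:l1}
\big|\tfrac1m\|\Am(\bs x)-\Am(\bs x')\|_1-\|\bs x-\bs x'\|\big|\lesssim\epsilon .
\end{equation}
If moreover $\delta\ge4\sqrt{\log(2/\epsilon)}$, they also satisfy
\begin{equation}
\label{eq:ham}
\big|\delta\,\cl D_{\rm H}(\Bm(\bs x),\Bm(\bs x'))-\|\bs x-\bs x'\|\big|\lesssim\epsilon .
\end{equation}
\end{proposition}

Relation \eqref{eq:l1} is the $(\ell_1,\ell_2)$ form of the quantized RIP of \cite{JC}, which is obtained there from dense matrices. Notice that the cost per input entry does not depend on $\epsilon$. For instance, the total time is $O(n)$ whenever $m\le n^{0.9}$ and $\epsilon\gtrsim1/\log^2n$.

The proof is in Sec.~\ref{sec:p1}, and its idea is as follows. The matrix $\bs S$ behaves like a Gaussian matrix on vectors whose entries are much smaller than $1/\sqrt m$. The map $\Tm$ creates such vectors by splitting $x_i$ into a number of copies proportional to $1+mx_i^2$. Since $\sum_ix_i^2\le1$, the number of extra copies is proportional to $m$. By \eqref{eq:id}, distances are preserved if we pass from one group of copies to the next by a rotation that is slow in $\log|x_i|$.

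Sudakov's inequality shows that \eqref{eq:m} holds when $m\gtrsim\lambda^2\epsilon^{-4}w(\cl K)^2$. One could hope that a cleverer non-linear encoder gets by with $\cl H(\cl K,\epsilon)$ bits, which is all that counting demands and can be far smaller. Our second result excludes this.

\begin{proposition}[The mean width is necessary, for every set]
\label{prop:2}
Let $\cl K=-\cl K\subset\bb S^{d-1}$, $n\gtrsim d$ and $m\ge1$. Let $\Fm:\bb B^n\to\{0,1\}^m$ be any jointly measurable random map. Assume that, for each $\bs L\in\bb R^{n\times d}$ with singular values in $[0.9,1]$, the following holds with probability at least $1/2$:
\begin{equation}
\label{eq:cons}
\forall\bs x,\bs x'\in\bs L\cl K,\qquad\Fm(\bs x)=\Fm(\bs x')\ \Rightarrow\ \|\bs x-\bs x'\|\le\tfrac14 .
\end{equation}
Then $m\gtrsim w(\cl K)^2$.
\end{proposition}

The assumption says that the encoder may know the shape of $\cl K$ but not its position. Condition \eqref{eq:cons} holds as soon as distances can be read from the codes with error $1/8$, by any decoder. At a small fixed distortion, the map $\Bm$ is therefore optimal in both time and bits. The proof, in Sec.~\ref{sec:p2}, uses Gaussian noise stability to show that a wide piece of $\cl K$ in random position meets every large cell of $\Fm$.

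\paragraph{Multiplicative distortion:} An additive error says nothing about very close pairs. Splitting large entries does not help with them, since two vectors may differ only in their smallest entries. A different near-isometry is needed.

\begin{proposition}[Near-isometric packing]
\label{prop:3}
There exist $\Lambda\le(\log n)^{C/\sqrt\epsilon}$ and an $\epsilon$-isometry $\Pm:\bb R^n\to\bb R^{\Lambda n}$ with the following property. For every $\bs x\in\bb R^n$, the vector $\Pm(\bs x)$ vanishes outside its first $\Lambda\|\bs x\|_0$ coordinates, and these are computed in $O(\Lambda\|\bs x\|_0)$ operations.
\end{proposition}

Thus $\Pm$ is a restricted isometry for all sparsity levels at once, and it is evaluated in time nearly linear in the sparsity. Listing the non-zero entries of $\bs x$ would also pack them, but it would destroy the metric. The construction, given in Sec.~\ref{sec:p3}, passes $\bs x$ through a cascade of hash tables. Each bucket keeps its few dominant entries and hands the others to the next table. The hand-over is gradual, and it is tuned so that the distortion created by a table is proportional to the part of a perturbation which that table keeps. The errors therefore do not accumulate along the cascade.

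A packed vector is short, so a fast transform can process it in time nearly linear in $\|\bs x\|_0$. This gives our last result.

\begin{proposition}[JL embeddings in input-sparsity time]
\label{prop:4}
For every $m\ge1$ there is a random map $\Fm:\bb R^n\to\bb R^m$, computed at every $\bs x$ in $(\|\bs x\|_0+m)\,(\log n)^{C/\sqrt\epsilon}$ operations, such that for all $\bs x,\bs x'\in\bb R^n$,
$$
\bb P\Big[\,\big|\|\Fm(\bs x)-\Fm(\bs x')\|-\|\bs x-\bs x'\|\big|>\epsilon\|\bs x-\bs x'\|\,\Big]\le C\exp(-c\epsilon^2m).
$$
In particular, if $\cl K$ is finite and $m\gtrsim\epsilon^{-2}\log|\cl K|$, then $\Fm$ preserves all distances in $\cl K$ within a factor $1\pm\epsilon$ with probability at least $1-C\exp(-c\epsilon^2m)$.
\end{proposition}

There is no restriction on the size or on the aspect ratio of $\cl K$. The dimension is that of the JL lemma, which is optimal in the worst case even for non-linear maps \cite{LN}. As an example, take $\|\bs x\|_0=m=\sqrt n$ and $\epsilon$ fixed. A fast transform and a sparse JL matrix both need at least order $n$ operations, while $\Fm$ needs $\sqrt n\,{\rm polylog}(n)$.

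\section{Portability, Discussion and Perspectives}
\label{sec:disc}

\subsection{Portability of the results}

\paragraph{(a) Finite, structured and general sets:} Take $\delta=1$ in \eqref{eq:m}. For a finite set, $w_\epsilon(\cl K)^2\lesssim\epsilon^2\log|\cl K|$, so $m\gtrsim\epsilon^{-2}\log|\cl K|$ suffices. For the sparse vectors or the low-rank matrices in the unit ball, $w_\epsilon(\cl K)\lesssim\epsilon\,w(\cl K)$ and $\cl H(\cl K,\epsilon)\lesssim w(\cl K)^2\log(1/\epsilon)$, so $m\gtrsim\epsilon^{-2}w(\cl K)^2\log(1/\epsilon)$ suffices. For a general set we need $\epsilon^{-4}w(\cl K)^2$ measurements, against $\epsilon^{-6}w(\cl K)^2$ in \cite{JC}. Unlike in \cite{DMS2}, no logarithm of $n$ is lost. The local term in \eqref{eq:m} does carry one more factor $1/\epsilon$ than it does for a Gaussian matrix \cite{DMS1}.

\paragraph{(b) Sign embeddings:} On the sphere the dither can be dropped. This gives a linear-time substitute for random hyperplane hashing \cite{Cha}, with the same number of bits. The proof is at the end of Sec.~\ref{sec:p1}.

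\begin{corollary}
\label{cor:sign}
Let $\cl K\subset\bb S^{n-1}$ be finite and $m\gtrsim\epsilon^{-2}\log|\cl K|$. With probability at least $1-C\exp(-c\epsilon^2m)$, all $\bs x,\bs x'\in\cl K$ satisfy
$$
\big|\cl D_{\rm H}\big(\sign\bs S\Tm(\bs x),\sign\bs S\Tm(\bs x')\big)-\tfrac1\pi\arccos\scp{\bs x}{\bs x'}\big|\lesssim\epsilon .
$$
\end{corollary}

\paragraph{(c) Explicit restricted isometries:} Randomness enters Prop.~\ref{prop:3} only through the existence of unbalanced expanders and of one RIP matrix of polylogarithmic order. Both can be made explicit. For fixed $\alpha>0$, the graphs of \cite{GUV} have $n$ left vertices, left degree $D=O((\log n)^{2+2/\alpha})$ and at most $D^2k^{1+\alpha}$ right vertices, and any $t\le k$ left vertices have at least $0.9Dt$ neighbors. The matrices of \cite{DeV} have the RIP of order $K$ and level $\epsilon$ with ${\rm poly}(K\log(n)/\epsilon)$ rows. With these, the same proof gives an explicit $\epsilon$-isometry of the $s$-sparse vectors into dimension $s^{1+\alpha}\,{\rm polylog}(n)$, for fixed $\epsilon$. For comparison, the explicit linear maps of \cite{KM} use $s^{3/2+o(1)}$ rows.

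\subsection{Connections with hashing and non-linear geometry}

The matrix $\bs S$ is the hashing matrix of \cite{CCF,WDLSA}, with Gaussian weights. That sparse matrices work well on flat vectors goes back to \cite{AC}. In \cite{WDLSA,DKS}, vectors are flattened by making the same number of copies of every entry. This keeps the map linear but multiplies the cost by that number. A magnitude-dependent number of copies appears in weighted MinHash, where it gives fast sketches of the Jaccard similarity \cite{Chr}. Coordinated sampling estimates inner products in linear time \cite{DFMSZ}, but its output is a list of indices and values and not a point of a low-dimensional normed space.

Rotating slowly in the logarithm of a magnitude is a classical device. It underlies John's spiral \cite{John} and the Kalton--Peck map \cite{KP}, and it is used for bi-Lipschitz extension in \cite{MMMR}. The scores of Sec.~\ref{sec:p3} come from the Mazur map between $\ell_p$ and $\ell_2$. Removing isolated entries round after round is the usual peeling argument for expanders (see, e.g., \cite{BGIKS}). In Sec.~\ref{sec:p1}, the softening of the quantizer follows the spirit of \cite{PV,JC}, and the use of a net together with a local width follows \cite{OR,DMS1}.

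Three limitations should be kept in mind. Our maps are not linear, so they do not support the additive updates of a data stream, and we do not settle whether a \emph{linear} map can match Prop.~\ref{prop:4}. The running times grow exponentially in $1/\sqrt\epsilon$, and we do not know whether a polynomial dependence is possible. Finally, we have not tried to reduce the constants or the size of the random tables.

\section{Proof of Proposition~\ref{prop:1}}
\label{sec:p1}

We first build $\Tm$. We then study one pair of vectors, control the oscillations of $\Am$ around one vector, and conclude with a net. Set $\eta:=\epsilon/\sqrt m$ and $R:=\lceil\exp(\pi/(2\sqrt\epsilon))\rceil$.

\begin{lemma}[Splitting]
\label{lem:split}
There is an odd, norm-preserving $\epsilon$-isometry $\Tm$ on $\bb B^n$ such that
$$
\|\Tm(\bs x)\|_\infty\le\eta,\qquad\|\Tm(\bs x)\|_0\le\|\bs x\|_0+2R^4\eta^{-2}.
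$$
It is computed in $O(1)$ operations per non-zero entry of $\Tm(\bs x)$.
\end{lemma}

\begin{proof}
Let $\bs u_0,\bs u_1,\dots$ be unit vectors with disjoint supports, where $\bs u_j$ has $R^{2j}$ entries equal to $R^{-j}$. Put $t_j:=\eta R^{j-1}$. Define $\bs a(t):=\bs u_0$ for $0\le t\le t_0$, and
$$
\bs a(t):=\cos\theta\,\bs u_j+\sin\theta\,\bs u_{j+1},\qquad\theta=\frac\pi2\,\frac{\log(t/t_j)}{\log R},\qquad t_j\le t\le t_{j+1}.
$$
Let $\Tm(\bs x)$ be the concatenation of the vectors $x_i\,\bs a(|x_i|)$, $i\in[n]$. Only finitely many $\bs u_j$ are used on $\bb B^n$, and $\Tm$ is odd and preserves norms.

The curve $\bs a$ has speed at most $\sqrt\epsilon$ in the variable $\log t$. Since the geometric mean is at most the logarithmic mean, all $t,t'>0$ satisfy
$$
tt'\,\|\bs a(t)-\bs a(t')\|^2\le\epsilon\,tt'\log^2(t/t')\le\epsilon\,(t-t')^2 .
$$
Together with \eqref{eq:id} and $||x_i|-|x_i'||\le|x_i-x_i'|$, this shows that $\Tm$ is an $\epsilon$-isometry.

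If $t\le t_0$, then $t\bs a(t)$ has at most one non-zero entry, of size at most $\eta$. If $t_j\le t\le t_{j+1}$, its entries are at most $t_{j+1}R^{-j}=\eta$, and at most $2R^{2j+2}\le2R^4t^2/\eta^2$ of them are non-zero. It remains to sum over $i$.
\end{proof}

Each non-zero entry of $\Tm(\bs x)$ updates one entry of $\bs S\Tm(\bs x)$, and $R^4\eta^{-2}\le e^{C/\sqrt\epsilon}m$. This proves the running time.

For $b\in[m]$, let $I_b:=h^{-1}(b)$ and $\sigma_b(\bs z):=\sqrt m\,\|\bs z_{I_b}\|$. Let $\kappa:=\sqrt{\pi/2}$. Given $h$, the rows of $\bs S$ are independent, and
\begin{equation}
\label{eq:rows}
(\bs S\bs z)_b\sim\cl N\big(0,\kappa^2\sigma_b(\bs z)^2\big),\qquad\bb E\big[|(\bs S\bs z)_b|\,\big|\,h\big]=\sigma_b(\bs z),\qquad\tfrac1m\textstyle\sum_b\sigma_b(\bs z)^2=\|\bs z\|^2 .
\end{equation}

\begin{lemma}[Balanced rows]
\label{lem:bal}
If $\|\bs z\|\le2$ and $\|\bs z\|_\infty\le2\eta$, then $\frac1m\sum_b|\sigma_b(\bs z)-\|\bs z\||\le3\epsilon$ with probability at least $1-\exp(-\epsilon^2m/8)$.
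\end{lemma}

\begin{proof}
Assume $\bs z\ne\bs0$. The variable $\sigma_b(\bs z)^2$ has mean $\|\bs z\|^2$ and variance at most $m\sum_\alpha z_\alpha^4\le4\epsilon^2\|\bs z\|^2$. Hence
$$
\bb E\,|\sigma_b(\bs z)-\|\bs z\||\le\bb E\,|\sigma_b(\bs z)^2-\|\bs z\|^2|/\|\bs z\|\le2\epsilon .
$$
Changing $h(\alpha)$ moves two of the $\sigma_b$, each by at most $\sqrt m|z_\alpha|$. It thus moves the average by at most $2|z_\alpha|/\sqrt m$. The squares of these bounds sum to at most $16/m$, and McDiarmid's inequality concludes.
\end{proof}

We treat \eqref{eq:l1} and \eqref{eq:ham} together. Let $|u|_*:=|u|$ for the former. For the latter, let $|u|_*:=\dist(u,2\delta\bb Z)$ and assume $\delta\ge4\sqrt{\log(2/\epsilon)}$. In both cases the quantity to be estimated is the pseudo-distance
$$
\cl D(\bs x,\bs x'):=\tfrac1m\textstyle\sum_b|\Am(\bs x)_b-\Am(\bs x')_b|_*\ \le\ \tfrac1m\|\Am(\bs x)-\Am(\bs x')\|_1 .
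$$

\begin{lemma}[One pair]
\label{lem:pair}
For $\bs x,\bs x'\in\bb B^n$, we have $|\cl D(\bs x,\bs x')-\|\bs x-\bs x'\||\le7\epsilon$ with probability at least $1-C\exp(-c\epsilon^2m/\lambda^2)$.
\end{lemma}

\begin{proof}
For a uniform dither $\xi$, the variable $\cl Q(a+\xi)-\cl Q(a'+\xi)$ has mean $a-a'$ and takes its values among two consecutive multiples of $\delta$. The function $|\cdot|_*$ is affine between such multiples, so
$$
\bb E_\xi\,|\cl Q(a+\xi)-\cl Q(a'+\xi)|_*=|a-a'|_* .
$$
Let $\bs z:=\Tm(\bs x)-\Tm(\bs x')$ and $\varphi(\sigma):=\bb E|\kappa\sigma g|_*$, with $g$ standard normal. Given $h$, the mean of $\cl D(\bs x,\bs x')$ is thus $\frac1m\sum_b\varphi(\sigma_b(\bs z))$.

Still given $h$, the $m$ terms of $\cl D(\bs x,\bs x')$ are independent, and the term of index $b$ is at most $|(\bs S\bs z)_b|+\delta$. Its sub-Gaussian norm is therefore at most $C(\sigma_b(\bs z)+\delta)$. By \eqref{eq:rows}, the squares of these norms sum to at most $Cm\lambda^2$. So $\cl D(\bs x,\bs x')$ is within $\epsilon$ of its conditional mean, except with probability $C\exp(-c\epsilon^2m/\lambda^2)$.

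The function $\varphi$ is $1$-Lipschitz. On the event of Lemma~\ref{lem:bal}, the conditional mean is therefore within $3\epsilon$ of $\varphi(\|\bs z\|)$. In the first case $\varphi(\sigma)=\sigma$. In the second case, for $0<\sigma\le2$,
$$
0\le\sigma-\varphi(\sigma)\le\bb E\big[|\kappa\sigma g|\,1_{\{|\kappa\sigma g|>\delta\}}\big]=\sigma e^{-\delta^2/(\pi\sigma^2)}\le\epsilon .
$$
Finally, $|\|\bs z\|-\|\bs x-\bs x'\||\le2\epsilon$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}[Oscillations]
\label{lem:osc}
Fix $\bs x_0\in\cl K$. With probability at least $1-2\exp(-c\epsilon^2m/\lambda^2)$, all $\bs x\in\cl K$ with $\|\bs x-\bs x_0\|\le\epsilon$ satisfy
$$
\tfrac1m\|\Am(\bs x)-\Am(\bs x_0)\|_1\lesssim\epsilon+\frac{\lambda\,w_\epsilon(\cl K)}{\epsilon\sqrt m}.
$$
\end{lemma}

\begin{proof}
We condition on $h$ throughout. Let $\cl V$ be the set of the corresponding vectors $\bs v=\Tm(\bs x)-\Tm(\bs x_0)$. Since $\Tm$ is $2$-Lipschitz, we have $\|\bs v\|\le2\epsilon$ on $\cl V$, and the Sudakov--Fernique inequality gives $\bb E\sup_{\bs v\in\cl V}\scp{\bs g}{\bs v}\le2w_\epsilon(\cl K)$.

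Let $d_b$ be the distance from $(\bs S\Tm(\bs x_0))_b+\xi_b$ to $\delta\bb Z$. Because of the dither, the $d_b$ are independent, uniform on $[0,\delta/2]$, and independent of $\bs S$. Define
$$
\psi_b(u):=|u|+\delta\,1_{\{d_b\le\epsilon\}}+\delta\,1_{\{d_b>\epsilon\}}\min\big(1,(2|u|/d_b-1)_+\big).
$$
A shift by $u$ leaves the output of the quantizer unchanged if $|u|<d_b$, and it always changes it by at most $|u|+\delta$. Hence the quantity to be bounded is at most
$$
Z:=\sup_{\bs v\in\cl V}\tfrac1m\textstyle\sum_b\psi_b((\bs S\bs v)_b).
$$

For fixed $u$ we have $\bb E\,\psi_b(u)\le|u|+2\epsilon+\delta\,\bb P[d_b<2|u|]\le2\epsilon+5|u|$. By \eqref{eq:rows} and Cauchy--Schwarz, each average inside the supremum has mean at most $2\epsilon+5\|\bs v\|\le12\epsilon$. Each $\psi_b$ is Lipschitz with constant $1+2\delta/\epsilon\le3\lambda/\epsilon$. Symmetrization and contraction, with independent signs $\varsigma_b$, now give
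$$
\bb EZ\le12\epsilon+\frac{6\lambda}{\epsilon m}\,\bb E\sup_{\bs v\in\cl V}\sum_b\varsigma_b(\bs S\bs v)_b\le12\epsilon+\frac{12\kappa\lambda\,w_\epsilon(\cl K)}{\epsilon\sqrt m}.
$$
In the last step we used that $\sum_b\varsigma_b(\bs S\bs v)_b=\kappa\sqrt m\sum_\alpha\varsigma_{h(\alpha)}g_\alpha v_\alpha$, where $(\varsigma_{h(\alpha)}g_\alpha)_\alpha$ is a standard Gaussian vector.

As a function of $(g_\alpha)_\alpha$, the variable $Z$ is Lipschitz with constant $(3\lambda/\epsilon)\,\kappa\,(2\epsilon)/\sqrt m\lesssim\lambda/\sqrt m$. Changing one $d_b$ moves it by at most $\delta/m$. We apply Gaussian concentration given the $d_b$, and McDiarmid's inequality to the conditional mean. This gives $\bb P[Z>\bb EZ+2\epsilon]\le2\exp(-c\epsilon^2m/\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:1}]
Take a smallest $\epsilon$-net of $\cl K$. By \eqref{eq:m} and a union bound, with the stated probability, Lemma~\ref{lem:pair} holds for all pairs of the net and Lemma~\ref{lem:osc} holds at all its points. The right-hand side in Lemma~\ref{lem:osc} is at most $C\epsilon$, again by \eqref{eq:m}. Given $\bs x,\bs x'\in\cl K$, let $\bs x_0,\bs x_0'$ be nearest points of the net. Then
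$$
|\cl D(\bs x,\bs x')-\cl D(\bs x_0,\bs x_0')|\le\cl D(\bs x,\bs x_0)+\cl D(\bs x',\bs x_0')\lesssim\epsilon,
$$
while $\cl D(\bs x_0,\bs x_0')$ is within $9\epsilon$ of $\|\bs x-\bs x'\|$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:sign}]
Fix $\bs x,\bs x'\in\cl K$ at angle $\theta$, and let $\bs z,\bs z'$ be their images under $\Tm$. Let $e_b$ be the sum of $|\sigma_b(\bs y)-\|\bs y\||$ over $\bs y\in\{\bs z,\bs z',\bs z+\bs z',\bs z-\bs z'\}$. Given $h$, let $p_b$ be the probability that the two signs differ in row $b$. We claim that $|p_b-\theta/\pi|\lesssim e_b+\epsilon$.

This is clear if $e_b\ge1$. Otherwise $\sqrt m\,\bs z_{I_b}$ and $\sqrt m\,\bs z'_{I_b}$ are non-zero, and they lie within $e_b$ of their normalizations $\bs q$ and $\bs q'$. The angle between $\bs q$ and $\bs q'$ is $\pi p_b$. Since $\Tm$ is an odd $\epsilon$-isometry, $\|\bs q\pm\bs q'\|=\|\bs x\pm\bs x'\|+O(e_b+\epsilon)$. For unit vectors at angle $\vartheta$, the norms of the sum and of the difference are $2\cos(\vartheta/2)$ and $2\sin(\vartheta/2)$. So $\vartheta$ is a Lipschitz function of this pair of norms, and the claim follows.

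By Lemma~\ref{lem:bal}, $\frac1m\sum_be_b\le12\epsilon$ except with probability $4\exp(-\epsilon^2m/8)$. We conclude with Hoeffding's inequality given $h$, and a union bound over the pairs.
\end{proof}

\section{Proof of Proposition~\ref{prop:2}}
\label{sec:p2}

We use the following theorem of Neeman \cite{Nee}. Let $\bs X_1,\dots,\bs X_k$ be jointly Gaussian standard vectors in $\bb R^n$ with $\bb E\bs X_i\bs X_j^\top=\rho_{ij}\bs I_n$ and $\rho_{ij}\ge0$. Let $E\subset\bb R^n$ be measurable, and let $H$ be a half-space with the same Gaussian measure. Then
\begin{equation}
\label{eq:nee}
\bb P[\bs X_i\in E\text{ for all }i]\le\bb P[\bs X_i\in H\text{ for all }i].
\end{equation}

It suffices to bound the width of every finite symmetric subset of $\cl K$, so we assume that $\cl K$ is finite. Extend $\Fm$ by a constant outside $\bb B^n$. Let $\bs G$ be an $n\times d$ standard Gaussian matrix and $\bs L:=\bs G/(1.05\sqrt n)$. Since $n\gtrsim d$, the singular values of $\bs L$ lie in $[0.9,1]$ with probability at least $0.99$. By Fubini's theorem we can fix a realization of $\Fm$ for which \eqref{eq:cons} holds with probability at least $0.49$ over $\bs G$.

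Take a maximal $\frac12$-separated subset of $\cl K$. When \eqref{eq:cons} holds and $\bs L$ has singular values in $[0.9,1]$, its points receive distinct codes. It therefore has at most $2^m$ points. The balls of radius $\frac12$ around them cover $\cl K$. By Gaussian concentration, one of these balls, centered at some $\bs x_0$, meets $\cl K$ in a set $\cl K_0$ with
\begin{equation}
\label{eq:w0}
w_0:=\bb E\max_{\bs x\in\cl K_0}\scp{\bs g}{\bs x}\ge w(\cl K)-\sqrt{2m}.
\end{equation}
The inner products within $\cl K_0$ are non-negative, since its diameter is at most $1$. The point $-\bs x_0\in\cl K$ is at distance at least $\frac32$ from $\cl K_0$.

The map $\bs y\mapsto\Fm(\bs y/(1.05\sqrt n))$ cuts $\bb R^n$ into at most $2^m$ cells. Call a cell \emph{heavy} if its Gaussian measure is at least $2^{-m}/10$, and define $t>0$ by $e^{-t^2/2}=2^{-m}/10$. The complement of a heavy cell has measure at most that of $\{\bs y:y_1\le t\}$. Suppose that $w_0\ge2t$. Applying \eqref{eq:nee} to the vectors $\bs G\bs x$, $\bs x\in\cl K_0$, and then Gaussian concentration, we find that $\bs G\cl K_0$ misses a given heavy cell with probability at most
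$$
\bb P\big[\max_{\bs x\in\cl K_0}\scp{\bs g}{\bs x}\le t\big]\le e^{-t^2/2}=2^{-m}/10 .
$$
So $\bs G\cl K_0$ meets all heavy cells with probability at least $0.9$. Also, $-\bs G\bs x_0$ lies in a heavy cell with probability at least $0.9$. With probability at least $0.79$, the point $-\bs L\bs x_0$ thus shares its code with a point of $\bs L\cl K_0$ at distance more than $1$, and \eqref{eq:cons} fails. This contradicts the choice of $\Fm$. Hence $w_0<2t$, and \eqref{eq:w0} gives $w(\cl K)\lesssim\sqrt m$. \qed

\section{Proof of Proposition~\ref{prop:3}}
\label{sec:p3}

We describe the hash tables, then one stage of the cascade, and finally the whole map. The parameters are
\begin{gather*}
\ell:=\lceil\log_2n\rceil,\qquad J:=(\ell+1)^2,\qquad D:=\lceil16\log n\rceil,\\
\gamma:=\sqrt\epsilon/20,\qquad p:=2+2\gamma,\qquad\tau:=1/(4\sqrt J),\qquad K:=\tau^{-p/\gamma}=(16J)^{1+1/\gamma}.
\end{gather*}

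A \emph{table of capacity $k$} consists of $D$ maps from $[n]$ to $[64k]$. Its $64kD$ \emph{buckets} are the level sets of these maps, so each index lies in exactly $D$ buckets. An index $i\in I\subset[n]$ is \emph{crowded} in $I$ if more than $D/2$ of its buckets contain another element of $I$.

\begin{lemma}
\label{lem:table}
For every $k\ge1$ there is a table of capacity $k$ such that, whenever $1\le|I|\le k$, fewer than $|I|/2$ indices are crowded in $I$.
\end{lemma}

\begin{proof}
Draw the maps uniformly, and fix $I$ with $|I|=t\le k$. Reveal the $Dt$ values on $I$ one at a time. Each is a \emph{repeat}, that is, falls in an occupied bucket, with conditional probability at most $1/64$. The probability of at least $r:=\lceil Dt/8\rceil$ repeats is at most $\binom{Dt}{r}64^{-r}\le(e/8)^r\le n^{-2t}$. Since $\sum_{t\ge1}n^t\,n^{-2t}<1$, some table has fewer than $D|I|/8$ repeats for every such $I$. A bucket with $j\ge2$ elements of $I$ accounts for $j-1\ge j/2$ repeats. So fewer than $D|I|/4$ index--bucket pairs are shared, and the claim follows.
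\end{proof}

We fix such a table for each capacity. We also need a way of turning scores into unit vectors. For $\bs u\in\bb R^D$, let $\beta:=\frac\pi2\min(1,2\|\bs u\|)$ and
$$
\Gm(\bs u):=\big(\sin\beta\ \bs u/\|\bs u\|,\ \cos\beta\big)\in\bb S^D,\qquad\Gm(\bs0):=(\bs0,1).
$$
This map is $\pi$-Lipschitz. Indeed, if $\bs u,\bs u'$ are at angle $\theta$, then
\begin{align*}
\|\Gm(\bs u)-\Gm(\bs u')\|^2&=2-2\cos(\beta-\beta')+2\sin\beta\sin\beta'\,(1-\cos\theta)\\
&\le\pi^2(\|\bs u\|-\|\bs u'\|)^2+2\pi^2\|\bs u\|\|\bs u'\|(1-\cos\theta)=\pi^2\|\bs u-\bs u'\|^2 .
\end{align*}

\paragraph{One stage:} Fix a table and an input $\bs z\in\bb R^n$. For each $i$ with $z_i\ne0$ and each bucket $b\ni i$, define the score
$$
f_{ib}:=\big(|z_i|/\|\bs z_b\|_p\big)^\gamma\in(0,1].
$$
Then set
$$
\bs f_i:=D^{-1/2}(f_{ib})_{b\ni i},\qquad\bs u_i:=D^{-1/2}\big((f_{ib}-\tau)_+\big)_{b\ni i},\qquad(\bs s_i,c_i):=\Gm(\bs u_i).
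$$
The stage \emph{stores} the number $y_{ib}:=z_is_{ib}$ in bucket $b$ and passes on the \emph{residual} $r_i:=z_ic_i$. Both are zero if $z_i=0$. Two properties follow from the definition.

\begin{itemize}
\item[(i)] \emph{Each bucket stores at most $K$ non-zero numbers.} Indeed, $y_{ib}\ne0$ forces $f_{ib}>\tau$, that is, $|z_i|^p>\|\bs z_b\|_p^p/K$.
\item[(ii)] \emph{The support of $\bs r$ contains only indices that are crowded in the support of $\bs z$.} Indeed, any other index of that support has $f_{ib}=1$ in at least $D/2$ buckets. Then $\|\bs u_i\|\ge(1-\tau)/\sqrt2\ge\frac12$, so $c_i=0$.
\end{itemize}

The next lemma is the core of the proof. Up to the small term in $\tau^2$, it charges the distortion of a stage to the stored part only. Dots denote derivatives.

\begin{lemma}[Distortion of a stage]
\label{lem:stage}
If $\bs z(t)$ is a Lipschitz curve in $[0,\infty)^n$, then $\bs y(t)$ and $\bs r(t)$ are Lipschitz and, for almost every $t$,
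$$
0\le\|\dot{\bs y}\|^2+\|\dot{\bs r}\|^2-\|\dot{\bs z}\|^2\le8\pi^2\gamma^2\big(\|\dot{\bs y}\|^2+\tau^2\|\dot{\bs z}\|^2\big).
$$
\end{lemma}

\begin{proof}
Consider an interior time at which $\bs z$ is differentiable. If $z_i=0$, then $\dot z_i=0$ because $z_i\ge0$. The vector $(\bs y_i,r_i)$ has norm $z_i$, so its derivative also vanishes. We may thus restrict all sums to the indices with $z_i>0$. For these, the scores are $C^1$ functions of $\bs z$ near the current point, so $(\bs s_i,c_i)$ is locally Lipschitz in $t$. After discarding a null set of times, it is differentiable. It is a unit vector, hence orthogonal to its derivative, and therefore
$$
\|\dot{\bs y}\|^2+\|\dot{\bs r}\|^2-\|\dot{\bs z}\|^2=X:=\textstyle\sum_iz_i^2\big(\|\dot{\bs s}_i\|^2+\dot c_i^2\big)\le\pi^2\sum_iz_i^2\|\dot{\bs f}_i\|^2 .
$$

Fix a bucket $b$ with $\nu:=\|\bs z_b\|_p>0$. For $i\in b$, put $\omega_i:=z_if_{ib}/\nu$ and $v_i:=f_{ib}\dot z_i$. The choice $p=2+2\gamma$ gives
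$$
\|\bs\omega\|^2=\nu^{-p}\textstyle\sum_{i\in b}z_i^p=1,\qquad\dot\nu=\nu^{1-p}\sum_{i\in b}z_i^{p-1}\dot z_i=\scp{\bs\omega}{\bs v}.
$$
Consequently
$$
z_i\dot f_{ib}=\gamma f_{ib}\,(\dot z_i-z_i\dot\nu/\nu)=\gamma\,\big(v_i-\omega_i\scp{\bs\omega}{\bs v}\big).
$$
The vector $\bs v-\bs\omega\scp{\bs\omega}{\bs v}$ is an orthogonal projection of $\bs v$, so $\sum_{i\in b}z_i^2\dot f_{ib}^2\le\gamma^2\sum_{i\in b}f_{ib}^2\dot z_i^2$. Summing over the buckets and dividing by $D$, we get
\begin{equation}
\label{eq:X}
X\le\pi^2\gamma^2\textstyle\sum_i\|\bs f_i\|^2\dot z_i^2 .
\end{equation}

In particular $X\le\pi^2\gamma^2\|\dot{\bs z}\|^2$. The stage is locally Lipschitz on $(0,\infty)^n$, so integrating along segments shows that it is Lipschitz there. It is continuous on $[0,\infty)^n$, hence Lipschitz on this closed set too. This proves the first assertion.

Next, $\|\bs u_i\|\le1$ gives $\|\bs s_i\|\ge\min(1,2\|\bs u_i\|)\ge\|\bs u_i\|\ge\|\bs f_i\|-\tau$. Moreover $\dot z_i\bs s_i=\dot{\bs y}_i-z_i\dot{\bs s}_i$. Inserting these two facts in \eqref{eq:X} yields
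$$
\sqrt X\le\pi\gamma\Big(\big(\textstyle\sum_i\|\bs s_i\|^2\dot z_i^2\big)^{1/2}+\tau\|\dot{\bs z}\|\Big)\le\pi\gamma\big(\|\dot{\bs y}\|+\sqrt X+\tau\|\dot{\bs z}\|\big).
$$
Since $\pi\gamma\le\frac12$, we conclude that $\sqrt X\le2\pi\gamma(\|\dot{\bs y}\|+\tau\|\dot{\bs z}\|)$.
\end{proof}

\paragraph{The cascade:} We run phases $j=0,1,\dots,\ell$. Phase $j$ consists of stages with tables of capacities $2^j,2^{j-1},\dots,1$, in this order. The first stage receives $\bs x$, and every later stage receives the previous residual. There are at most $J$ stages, and the support of the residual never grows. By (ii) and Lemma~\ref{lem:table}, if $\|\bs x\|_0\le2^j$ then the residual is zero at the end of phase $j$. In particular, the last residual is always zero. Let $\Wm(\bs x)$ be the vector of all stored numbers, indexed by stage, bucket and index.

\begin{lemma}
\label{lem:W}
The map $\Wm$ is an $\frac\epsilon4$-isometry on $\bb R^n$.
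\end{lemma}

\begin{proof}
Let $\bs x(t)$ move along a segment in $[0,\infty)^n$. Denote by $\bs y^{(k)}$ and $\bs r^{(k)}$ the outputs of stage $k$, with $\bs r^{(0)}:=\bs x$. The residuals stay in $[0,\infty)^n$, so Lemma~\ref{lem:stage} applies to each stage in turn. At almost every $t$, the numbers
$$
E_k:=\|\dot{\bs r}^{(k)}\|^2+\textstyle\sum_{k'\le k}\|\dot{\bs y}^{(k')}\|^2
$$
increase from $E_0=\|\dot{\bs x}\|^2$ to $E:=\|\frac{\rm d}{{\rm d}t}\Wm(\bs x(t))\|^2$. In particular $\|\dot{\bs r}^{(k)}\|^2\le E$ for all $k$. Summing the bound of the lemma over the stages gives
$$
E-E_0\le8\pi^2\gamma^2(1+J\tau^2)\,E\le0.21\,\epsilon\,E,
$$
so that $E\le(1+\frac\epsilon4)E_0$. Thus $\Wm$ is $(1+\frac\epsilon4)^{1/2}$-Lipschitz on $[0,\infty)^n$.

Now let $\bs x,\bs x'\in\bb R^n$, and write $|\bs x|$ for the vector of absolute values. When $x_i\ne0$, the entries of $\Wm(\bs x)$ that carry the index $i$ form a vector $x_i\bs a_i$, where the unit vector $\bs a_i$ depends only on $|\bs x|$. When $x_i=0$, take for $\bs a_i$ any fixed unit vector. Define $\bs a_i'$ likewise from $\bs x'$. Using \eqref{eq:id} twice,
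\begin{align*}
\big|\|\Wm(\bs x)-\Wm(\bs x')\|^2-\|\bs x-\bs x'\|^2\big|&\le\textstyle\sum_i|x_i||x_i'|\,\|\bs a_i-\bs a_i'\|^2\\
&=\|\Wm(|\bs x|)-\Wm(|\bs x'|)\|^2-\||\bs x|-|\bs x'|\|^2\le\tfrac\epsilon4\|\bs x-\bs x'\|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:3}]
Fix a matrix with $n$ columns and $B\lesssim\epsilon^{-2}K\log n$ rows that preserves the squared norm of all $2K$-sparse vectors within a factor $1\pm\frac\epsilon4$. A Gaussian matrix shows that one exists \cite{FR}. View the content of each bucket of each stage as a vector of $\bb R^n$, and multiply it by this matrix. Let $\Pm(\bs x)$ be the concatenation of the results, in the order of the stages.

By (i), the restriction of $\Wm(\bs x)-\Wm(\bs x')$ to any bucket is $2K$-sparse. With Lemma~\ref{lem:W}, this shows that $\Pm$ distorts squared distances by a factor between $(1-\frac\epsilon4)^2$ and $(1+\frac\epsilon4)^2$. It is therefore an $\epsilon$-isometry.

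If $\|\bs x\|_0=s\ge1$, nothing is stored after phase $\lceil\log_2s\rceil$. The capacities up to that point sum to at most $8s$. So only the first $512DBs$ coordinates of $\Pm(\bs x)$ can be non-zero. Each stage touches at most $Ds$ index--bucket pairs and spends $O(B)$ operations on each. Both claims thus hold with $\Lambda:=512JDB\le(\log n)^{C/\sqrt\epsilon}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:4}}
\label{sec:p4}

After packing, we only need a linear map that is fast on vectors with a short \emph{initial} support. The following lemma is proved in App.~\ref{app}.

\begin{lemma}
\label{lem:dense}
Let $N\ge2$ be a power of two and $m\le N$. There is a random matrix $\bs\Phi\in\bb R^{m\times N}$ such that every unit vector $\bs z$ satisfies
$$
\bb P\big[|\|\bs\Phi\bs z\|-1|>\epsilon\big]\le C\exp(-c\epsilon^2m).
$$
It can be applied to any vector supported on the first $t$ coordinates in $O\big((t+m)(\epsilon^{-1}\log N)^C\big)$ operations.
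\end{lemma}

If $m\ge n$, we simply pad $\bs x$ with zeros. Otherwise, take $\Pm$ from Prop.~\ref{prop:3} and $\bs\Phi$ from Lemma~\ref{lem:dense}, both with $\epsilon/3$ in place of $\epsilon$ and with $N$ the smallest power of two above $\Lambda n$. Set $\Fm(\bs x):=\bs\Phi\,\Pm(\bs x)$.

The map $\Pm$ is deterministic. The probability bound thus follows from the lemma applied to the normalization of $\Pm(\bs x)-\Pm(\bs x')$. For the running time, take $t=\Lambda\|\bs x\|_0$ and observe that $\log N\lesssim\epsilon^{-1/2}\log n$ and $\epsilon^{-1}\le(\log n)^{C/\sqrt\epsilon}$. The statement on finite sets is a union bound. \qed

\appendix

\section{Proof of Lemma~\ref{lem:dense}}
\label{app}

Polylogarithmic factors in the time are harmless here, so we can assemble $\bs\Phi$ from familiar parts: a subsampled Hadamard matrix, a spreading step in the spirit of \cite{KW,DMS2}, and a sparse Gaussian matrix as in \cite{AC}. We use three published results.

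\begin{itemize}
\item[(F1)] If $M\gtrsim\epsilon^{-2}m\log^4N$, then some choice of $M$ rows of the $N\times N$ Walsh--Hadamard matrix, repetitions allowed, has after division by $\sqrt M$ the RIP of order $m$ and level $\epsilon/4$ \cite{RV}, \cite[Ch.~12]{FR}.
\item[(F2)] If the columns of a matrix with this RIP are given independent random signs, it preserves the squared norm of a fixed vector within $1\pm\epsilon$, except with probability $Ce^{-cm}$ \cite{KW}.
\item[(F3)] For $\bs a_1,\dots,\bs a_M\in\{\pm1\}^M$, $k\le M$ and independent signs $\varsigma_i$, we have \cite{RV}
$$
\bb E\max_{|I|\le k}\big\|\textstyle\sum_i\varsigma_i(\bs a_i)_I(\bs a_i)_I^\top\big\|\lesssim\sqrt k\,\log^2M\ \displaystyle\max_{|I|\le k}\big\|\textstyle\sum_i(\bs a_i)_I(\bs a_i)_I^\top\big\|^{1/2}.
$$
\end{itemize}

It is enough to obtain distortion $C\epsilon$ for small $\epsilon$. We may also assume $m\ge\epsilon^{-2}$, since otherwise the probability bound is void. Let $L:=\lceil C_0\,\epsilon^{-1}\log N\rceil$ and $B:=L^{15}$, and let $M$ be the power of two in $[L^{45}m,2L^{45}m)$. Taking $C_0$ large ensures that $L$ exceeds any prescribed constant multiple of $\log M$ and of $1/\epsilon$.

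\paragraph{Construction:} Let $\bs\Phi_0\in\bb R^{M\times N}$ be the matrix of (F1) with random column signs. Apply (F3) with $k=2m$ to the rows $\bs a_i$ of the $M\times M$ Walsh--Hadamard matrix, for which $\sum_i\bs a_i\bs a_i^\top=M\bs I$. We can then fix signs such that every $m\times m$ submatrix of the orthogonal matrix $\bs U:=\frac1M\sum_i\varsigma_i\bs a_i\bs a_i^\top$ has norm at most
$$
\rho:=L^2\sqrt{m/M}.
$$
Let $\bs\Psi$ consist of the first $m$ rows of $\sqrt{M/m}\,\bs U$. Then $\bs\Psi\bs\Psi^\top=\frac Mm\bs I$. For each integer $k\ge1$, any $km$ columns of $\bs\Psi$ form a matrix of norm at most $L^2\sqrt k$.

Let $\bs\Delta$ be a diagonal $M\times M$ matrix of random signs. Define $\bs\Gamma\in\bb R^{M\times M}$ by
$$
(\bs\Gamma\bs w)_b:=B^{-1/2}\textstyle\sum_{l=1}^Bg_{bl}\,w_{\iota(b,l)},
$$
with independent standard normal $g_{bl}$ and independent uniform indices $\iota(b,l)\in[M]$. Let $\cl E$ be the event that all $|g_{bl}|\le L$ and that no index is chosen more than $2B$ times. Gaussian and Chernoff tail bounds give $\bb P[\cl E]\ge\frac12$. We set
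$$
\bs\Phi:=\bs\Psi\,\bs\Gamma\,\bs U\bs\Delta\,\bs\Phi_0,
$$
with $\bs\Gamma$ conditioned on $\cl E$. Conditioning at most doubles probabilities, so we estimate them below without it.

If a vector is supported on the first $2^j$ coordinates, its Walsh--Hadamard transform is $2^j$-periodic. So $\bs\Phi_0$ costs $O(t\log N+M)$ operations. The other factors cost $O(M\log M+MB)$. This gives the running time.

\paragraph{Spreading:} By (F2), it remains to study $\bs\Psi\bs\Gamma\bs w$, where $\bs w:=\bs U\bs\Delta\bs v$ and $\bs v\in\bb R^M$ is a fixed unit vector. Split $[M]$ into blocks $I_0,I_1,\dots$ of size $m$, the last possibly smaller, in decreasing order of $|v_i|$. Let $\bs q$ be an $m$-sparse unit vector. The block $I_0$ contributes at most $\rho$ to $\scp{\bs q}{\bs w}$. The other blocks contribute a Rademacher sum whose variance is
$$
\textstyle\sum_{i\notin I_0}v_i^2\,(\bs U^\top\bs q)_i^2\le\rho^2\sum_{j\ge1}\|\bs v_{I_j}\|_\infty^2\le\rho^2/m .
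$$
We apply Hoeffding's inequality to a $\frac12$-net of the unit sphere of each support, which makes at most $(5M)^m$ points in all. Except with probability $e^{-m}$, the $m$ largest entries of $\bs w$ then have norm at most $C\rho\sqrt{\log M}\le L^3\sqrt{m/M}$. Fix such a $\bs w$. Write $\bs w=\bs w'+\bs w''$, where $\bs w'$ holds these $m$ entries. Then
$$
\|\bs w'\|\le L^3\sqrt{m/M},\qquad\|\bs w''\|_\infty\le L^3/\sqrt M,\qquad1-\epsilon\le\|\bs w''\|^2\le1 .
$$

\paragraph{The large entries:} On $\cl E$, the Schur test gives $\|\bs\Gamma\|\le L\sqrt{2B}$, and $\bs\Gamma\bs w'$ is $2Bm$-sparse. Hence
$$
\|\bs\Psi\bs\Gamma\bs w'\|\le L^2\sqrt{2B}\cdot L\sqrt{2B}\cdot L^3\sqrt{m/M}=2L^{21}\sqrt{m/M}\le\epsilon .
$$

\paragraph{The small entries:} Given the indices $\iota$, the entries of $\bs\Gamma\bs w''$ are independent centered Gaussian variables. Denote their variances by $V_b/M$. The $V_b$ are independent, and each is an average of $B$ independent variables in $[0,L^6]$ with mean $\|\bs w''\|^2$. By Hoeffding's inequality,
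$$
\bb P[|V_b-1|>2\epsilon]\le2\exp(-2B\epsilon^2/L^{12})\le1/(eM).
$$
Except with probability $e^{-m}$, this happens for fewer than $m$ values of $b$. For those values we still have $|V_b-1|\le L^6$. Given $\iota$, the covariance $\bs\Sigma$ of $\bs\Psi\bs\Gamma\bs w''$ then satisfies
$$
\big\|\bs\Sigma-\tfrac1m\bs I\big\|=\tfrac1M\big\|\bs\Psi\,{\rm diag}(V_b-1)\,\bs\Psi^\top\big\|\le\frac{2\epsilon}{m}+\frac{L^{10}}{M}\le\frac{3\epsilon}{m}.
$$
So $m\|\bs\Psi\bs\Gamma\bs w''\|^2$ is within a factor $1\pm3\epsilon$ of a $\chi^2$ variable with $m$ degrees of freedom. That variable is within $\epsilon m$ of $m$, except with probability $2\exp(-\epsilon^2m/8)$. Adding the two contributions gives $|\|\bs\Psi\bs\Gamma\bs w\|-1|\lesssim\epsilon$ with the required probability. \qed

\end{document}
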